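# Inflating to a Corner: The Weak Scale without Eternal Inflation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The weak scale may be small because it maximizes the vacuum energy, and hence the inflationary volume. Known realizations of this idea reach cutoffs of about $10^{10}$ GeV, and only in an eternally inflating universe. We remove both limitations. When the mass of a singlet scalar is scanned together with the Higgs mass, the metastable vacua fill a wedge, and the highest one lies near its tip, where both scalars are light. Standard Model running displaces the maximum to a nonzero, exponentially small Higgs VEV. We give a technically natural model with a $10^{13}$ GeV cutoff and sub-Planckian scanning fields. From any initial values of these fields, $10^{12}$ e-folds of non-eternal inflation fill the reheating surface with the selected weak scale.

## Introduction

The Higgs mass lies far below the scale suggested by its quantum corrections, and no particles that would protect it have been found. This has motivated explanations in which the mass varies and its small value is selected cosmologically. One of the simplest is due to Geller, Hochberg and Kuflik [1]: if the vacuum energy peaks at the observed Higgs mass, regions with that mass come to dominate the volume. Their model reaches a cutoff $M\sim10^7$ GeV. It uses field ranges of order $10^{40}$ GeV and some $10^{44}$ e-folds, and it generates a large QCD angle. The idea was developed in Refs. [2–7]. The highest cutoff we know of that has been derived in this framework without tuning is $10^{10}$ GeV [5].

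Two obstacles have emerged. The first is eternal inflation. Although Ref. [1] aimed to avoid it, a fluctuating field starts to climb its potential only after $8\pi^2m_{\rm pl}^2/3H^2$ e-folds [4]. This exceeds the bound $2\pi^2m_{\rm pl}^2/3H^2$ on non-eternal inflation [8]. Refs. [3–6] therefore work with an infinite volume and must choose a measure.

The second is the cutoff. The peak is produced by dynamics that resolves the weak scale $v$ only for $H\lesssim v$, while the scanning sector itself sources $H\sim M^2/m_{\rm pl}$. This gives $M\lesssim\sqrt{v\,m_{\rm pl}}$ [5].

Here we overcome both obstacles. We first describe the mechanism, then give a model and locate its highest vacuum. Next we derive the conditions for that vacuum to dominate a finite reheating volume, and we close with the later cosmology and the limitations of the model. We work with one-loop running and in the stochastic approximation to inflation [9]. Throughout, $m_{\rm pl}=2.4\times10^{18}$ GeV.

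## Basic Concept

Let a landscape scan both the Higgs mass parameter $\mu^2$ and the mass parameter $m^2$ of a real singlet $\chi$. The singlet has a negative quartic coupling and a portal interaction $-\frac12\kappa|h|^2\chi^2$, with $\kappa>0$. The point $\chi=0$ is then metastable if $m^2>\kappa\langle|h|^2\rangle$. Otherwise $\chi$ runs away to a very deep vacuum. The metastable vacua fill a wedge,

$$m^2>0\quad(\mu^2>0),\qquad\qquad m^2>\frac{\kappa|\mu^2|}{2\lambda}\quad(\mu^2<0),$$

with $\lambda$ the Higgs quartic. At its tip, $\mu^2=m^2=0$.

Cutoff-scale physics makes the vacuum energy depend on the masses as $E\simeq-a\mu^2-bm^2$, with no special feature at the origin. But a linear function on a wedge is maximal at the tip for an open set of slopes. For $a,b>0$, the energy falls away from the tip along the unbroken edge. Along the broken edge it is

$$E=a v^2(\lambda-r),\qquad r\equiv\frac{\kappa b}{2a},\tag{1}$$

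which also falls if $r>\lambda$. A heavy Higgs thus always means a lower vacuum.

The operator $|h|^2$ is usually a poor trigger, since its expectation value is quadratically divergent [10]. Here that divergence only shifts $m^2$, which is scanned anyway.

Since $\lambda$ grows in the infrared, $\lambda-r$ can be negative at the cutoff and positive at low energies. The maximum then sits just below the scale where it changes sign, and the weak scale arises by dimensional transmutation [11].

To select this vacuum in a finite time we use two Hubble scales. At a single scale, the volume gain $e^{3N\Delta V/U}$, with $U$ the inflaton energy, beats the Hawking–Moss cost $e^{-8\pi^2\Delta V/3H^4}$ [12] only in the eternal regime. We instead pay the cost at large $H$, where it is enough to create one patch of the highest vacuum. We collect the gain at small $H$, where the landscape is frozen and many more e-folds are allowed.

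## Model

Writing $x=|h|^2$, with $\langle x\rangle=v^2/2$, we take

$$\begin{aligned}V={}&V_0-a\mu^2-bm^2+\mu^2x+\lambda x^2+\frac{x^3}{M^2}\\&+\frac12(m^2-\kappa x)\chi^2-\frac{\lambda_\chi}{4}\chi^4\Big(1-\frac{\chi^2}{2F^2}\Big)+R\Big(\xi x+\frac{\chi^2}{12}\Big)+V_{\rm gear},\end{aligned}\tag{2}$$

where $R=12H^2$ in de Sitter space. The masses are controlled by two chains of compact axions, $\theta_1,\dots,\theta_K$ and $\theta'_1,\dots,\theta'_{K'}$, all with decay constant $F$:

$$\mu^2=\mu_0^2+\frac{M^2}{2}\cos\theta_1,\qquad m^2=m_0^2+\frac{\kappa M^2}{2}\cos\theta_1',\tag{3}$$

$$V_{\rm gear}=M^4\sum_{j=1}^K(1-\cos\alpha_j)+(\text{primed}),\qquad \alpha_j=q\theta_j-\theta_{j+1}.\tag{4}$$

Here $q$ is an integer and $\theta_{K+1}\equiv0$. This is a clockwork [13] with its last gear also pinned, and a simple case of an axion landscape [14]. The offsets are generic, with $|\mu_0^2|<M^2/2$ and $|m_0^2|<\kappa M^2/2$. Our benchmark is

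$$\begin{gathered}M=10^{13}\ {\rm GeV},\quad F=10^3M,\quad a=M^2/10,\quad r\simeq0.12,\\ \kappa=10^{-9},\quad\lambda_\chi=10^{-10},\quad\xi=10,\quad q=10,\quad K=24,\quad K'=26,\end{gathered}\tag{5}$$

so that $b\simeq4\times10^{-4}m_{\rm pl}^2$. The $n=50$ axions live on a torus of diameter $L=\pi F\sqrt n\simeq2\times10^{17}$ GeV.

These choices are technically natural. The couplings $\kappa$ and $\lambda_\chi$ break a shift symmetry of $\chi$. Corrections to $m^2$ are of order $\kappa M^2/16\pi^2$, or $M^4/16\pi^2m_{\rm pl}^2$ from gravity, and lie within the scanned range. Corrections to $\lambda_\chi$ are of order $\kappa^2$. The terms $a\mu^2$ and $bm^2$ have comparable amplitudes, both above their loop estimates.

**The lattice of masses.** Solving Eq. (4) for $\theta_1$ gives $\theta_1=\sum_jq^{-j}(\alpha_j+2\pi n_j)$ with integers $n_j$. The rest of the potential exerts a force below $0.3M^4$ on $\theta_1$, so the minima have $|\alpha_j|\lesssim0.3\,q^{-j}$. They are labeled by $q^K$ equally spaced angles. The masses therefore form a lattice, with spacings at most

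$$\delta_\mu=\frac{\pi M^2}{q^K}\simeq310\ {\rm GeV}^2,\qquad\delta_m=\frac{\pi\kappa M^2}{q^{K'}}\simeq3\times10^{-9}\ {\rm GeV}^2 .\tag{6}$$

We use these values in our estimates. The discrete symmetry of Eq. (4) is broken only through $\theta_1$ and $\theta_1'$, so all corrections are smooth functions of the two labels. Integrating out the axions shifts $\lambda$ by about $10^{-3}$, which we absorb. Terms nonlinear in the masses are percent-level corrections at the edges of the scan, and $\mathcal O(v^2/M^2)$ corrections near the tip. They change none of the signs below.

**Vacua with $\chi\neq0$.** Measure the energy $E$ from $V_0$ and set $R=0$. At fixed $x$, the potential is a cubic in $\chi^2$ and has at most one minimum with $\chi^2>0$. Since $m^2-\kappa x\le\kappa M^2\ll\lambda_\chi F^2/8$, the $\chi$-dependent terms are below $-\lambda_\chi F^4/16\simeq-6M^4$ at $\chi=F$, and lower still at that minimum. The remaining terms contribute less than $0.2M^4$. All such vacua thus have $E\lesssim-6M^4$, and we call them deep.

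**Vacua with $\chi=0$.** The singlet mass is $m_\chi^2=m^2-\kappa x$. In the unbroken phase,

$$E+bm_\chi^2=-a\mu^2\le0.$$

In the broken phase $\mu^2=-2\lambda x-3x^2/M^2$, and substituting in Eq. (2) gives

$$E+bm_\chi^2=\mathcal E(x)\equiv2a(\lambda-r)x+\Big(\frac{3a}{M^2}-\lambda\Big)x^2-\frac{2x^3}{M^2}.\tag{7}$$

Large logarithms are resummed by evaluating the couplings at $Q\simeq v$. Let a dot denote $16\pi^2\,d/d\ln Q$. To leading order in $\kappa$ and $\lambda_\chi$,

$$\dot{\mu^2}=\gamma\mu^2,\qquad\dot\kappa=\gamma\kappa,\qquad\dot{m^2}=-4\kappa\mu^2,\qquad\dot\lambda=2\gamma\lambda-8\lambda^2-B,\tag{8}$$

where

$$\begin{aligned}\gamma&=12\lambda+6y_t^2-\tfrac92g^2-\tfrac32g'^2,\\ B&=6y_t^4-\tfrac38\big[2g^4+(g^2+g'^2)^2\big]-8\lambda^2=\frac{2}{v^4}\big(12m_t^4-6m_W^4-3m_Z^4-m_h^4\big).\end{aligned}$$

The energy $-a\mu^2-bm^2$ cannot depend on $Q$. This requires $\dot b=0$ and $\dot a=(8r-\gamma)a$, so $a$ stays positive and $\dot r=2\gamma r-8r^2$. Subtracting this from $\dot\lambda$,

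$$16\pi^2\frac{d(\lambda-r)}{d\ln Q}=\big[2\gamma-8(\lambda+r)\big](\lambda-r)-B .\tag{9}$$

At the top mass, $\lambda=0.126$, $y_t=0.937$, $g=0.648$ and $g'=0.358$ [15], so $B=4.25$. Along the Standard Model trajectory of Ref. [15], $B$ stays positive to well above $10^{13}$ GeV.

By Eq. (9), $\lambda-r$ decreases at each of its zeros. It therefore has at most one zero, $Q=v_0$, and is negative above it. Near the zero,

$$\mathcal E=\frac{B}{16\pi^2}\,av^2\ln\frac{v_0}{v},$$

which is maximal at

$$v_*=e^{-1/2}v_0,\qquad\mathcal E_*=\frac{B}{32\pi^2}\,av_*^2 .\tag{10}$$

Finite one-loop terms only redefine $v_0$. The extremum is a maximum because the top quark is heavy enough to make $B>0$.

Neither end of the range of $v$ can compete with this maximum. For $v$ below a few GeV, where perturbation theory fails, $|\mathcal E|\ll\mathcal E_*$. The last two terms of Eq. (7) matter only for $Q\gtrsim10^{11}$ GeV, where $|\lambda|<0.02$. Maximizing them over $x$ gives

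$$\frac{\mathcal E}{x}\le2a(\lambda-r)+\frac{M^2}{8}\Big(\frac{3a}{M^2}-\lambda\Big)^2 .$$

For $a=M^2/10$ this is negative whenever $r>0.07$, and the running keeps $r\gtrsim0.1$. This also covers the large-field Higgs minimum that appears if $\lambda$ turns negative.

We conclude that every Higgs minimum at $\chi=0$, whether or not $\chi$ is stable there, obeys

$$\boxed{\,E+b\,m_\chi^2\le\mathcal E_*\,}\tag{11}$$

with equality only at $v=v_*$. The observed weak scale corresponds to $r\simeq0.12$. This value is not tuned, since

$$\Big|\frac{\partial\ln v_*}{\partial\ln r}\Big|=\frac{16\pi^2\lambda}{B}\simeq5 .\tag{12}$$

**The highest vacuum.** Near its maximum, $\mathcal E\simeq\mathcal E_*[1-\frac12(\delta\mu^2/\mu_*^2)^2]$, with $|\mu_*^2|\simeq7800\ {\rm GeV}^2$ and $\mathcal E_*\simeq8\times10^{27}\ {\rm GeV}^4$. Choose the lattice value of $\mu^2$ closest to $\mu_*^2$, and then the smallest $m^2$ with $m_\chi^2>0$. This vacuum lies below $\mathcal E_*$ by at most

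$$d=b\delta_m+\frac{\mathcal E_*\delta_\mu^2}{8\mu_*^4}\simeq9\times10^{24}\ {\rm GeV}^4 .\tag{13}$$

The highest metastable vacuum, which we call the top, is at least as high. By Eq. (7), it satisfies

$$\Big|\frac{\mu^2}{\mu_*^2}-1\Big|\le\sqrt{\frac{2d}{\mathcal E_*}}\simeq0.05,\qquad m_\chi\le\sqrt{\frac db}\simeq60\ {\rm keV}.\tag{14}$$

The top is unique up to $\theta\to-\theta$ in each chain, and its identity does not depend on $V_0$. As in Ref. [1], we tune $V_0$ once to obtain the observed cosmological constant. From here on, $E$ is measured from the top.

All lattice points with $E>0$ have $m_\chi^2<0$. As there are finitely many, they have a gap, $m_\chi^2\le-\Delta$. A point with $E>0$ and $-\Delta<m_\chi^2<0$ would need $\mathcal E>\mathcal E_*-d-b\Delta$. For $b\Delta\ll d$, only about three lattice values of $\mu^2$ qualify. For each of them, this occurs for a fraction $\Delta/\delta_m$ of the offsets $m_0^2$. We may thus take $\Delta=10^{-2}\delta_m$, which holds for about $97\%$ of offsets.

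The top is long-lived. The bounce action is of order $(F/qM)^4=10^8$ or more for the axions. It is $8\pi^2/3\lambda_\chi$ for the singlet, however small $m_\chi$ is, and at least $8\pi^2/3|\lambda|\gtrsim1300$ for the Higgs [16]. The decay rate per volume $\Gamma$ is negligible both during inflation and today.

## Basic Requirements

We now derive the conditions under which the top fills a finite reheating surface. The inflaton $\sigma$ has a separate potential $U(\sigma)$, so that $3m_{\rm pl}^2H^2=U+E$. We start from one Hubble volume and assume three consecutive slow-roll stages:

1. A plateau with $H_1=M/10$, lasting $N_1$ e-folds.
2. A descent with slow-roll parameter $\epsilon\simeq0.1$, lasting a few hundred e-folds.
3. A plateau at $U=U_2$, lasting $N_2$ e-folds.

The e-folds are counted at $E=0$. Any smooth history $\epsilon(N)$ defines such a potential through $d\ln U=-2\epsilon\,dN$ and $d\sigma=-\sqrt{2\epsilon}\,m_{\rm pl}\,dN$.

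**Populating the top.** On the first plateau, we require *(i)* that the curvature holds $h$ and $\chi$ at the origin while the axions are light:

$$12\xi H_1^2\gtrsim1.2M^2,\qquad 2H_1^2\gg\lambda_\chi F^2,\ \kappa M^2,\qquad\frac{(q+1)M^2}{F}\ll H_1.\tag{15}$$

The benchmark satisfies these. The origin is then the only minimum for $h$ and $\chi$, so their initial values are erased.

The canonically normalized axions diffuse with a step $s=H_1/2\pi$ per e-fold. Their drift per e-fold is at most

$$u=\frac{\sqrt n\,(q+1)M^4}{3FH_1^2}.$$

Let $A$ be a cube of half-side $F/100=100H_1$ centered on the top. Inside it, $V_{\rm gear}<0.4M^4$, well below the barriers of height $2M^4$. A patch that enters $A$ is trapped, with an escape rate of order $\exp(-16\pi^2M^4/3H_1^4)\sim e^{-5\times10^5}$.

Follow one worldline, from any starting point, for $\Delta N=L/u\simeq10^4$ e-folds. Without drift, its displacement is Gaussian with width $s\sqrt{\Delta N}\simeq15H_1$, much smaller than $A$. Shifting a symmetric set by a distance $L$ reduces its Gaussian weight by at most a factor $e^{-L^2/2s^2\Delta N}$. The driftless probability of ending in $A$ is therefore

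$$\Pi_0\ge\tfrac12e^{-L^2/2s^2\Delta N}.$$

To restore the drift, let $Z$ be the ratio of the path probabilities without and with it. Girsanov's formula gives $\langle Z^2\rangle\le e^{u^2\Delta N/s^2}$. The Cauchy–Schwarz inequality gives $\Pi_0^2\le\Pi\langle Z^2\rangle$, where $\Pi$ is the true probability. Hence

$$\Pi\ge\tfrac14e^{-2Lu/s^2}=\tfrac14\exp\Big[-\frac{8\pi^3}{3}n(q+1)\frac{M^4}{H_1^4}\Big].\tag{16}$$

After $N$ e-folds there are $e^{3N}$ Hubble patches, whose subsequent noises are independent. The probability that all of them miss $A$ is at most $\exp(-\Pi e^{3N})$. The top is thus present in the actual universe, and not only in an ensemble average, provided that *(ii)*

$$N_1>\frac{8\pi^3}{9}n(q+1)\frac{M^4}{H_1^4}\simeq1.5\times10^8 .\tag{17}$$

We take $N_1=3\times10^8$.

The top survives the descent. Its curvature mass can only lower the Higgs VEV, so the squared mass of $\chi$ stays above $m_\chi^2+R/6>0$, up to terms of order $\kappa\xi H^2$. By the time neighboring regions become unstable, the domain spans exponentially many Hubble lengths, and they can erode only its edge.

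**Removing the higher states.** States with $E>0$ expand faster than the top, so they must decay quickly enough. At a hilltop with squared mass $-\tilde m^2$, long modes grow as $e^{pN}$, where

$$p=\tfrac12\Big(\sqrt{9+4\tilde m^2/H^2}-3\Big).$$

The volume remaining at the hilltop scales as $e^{(3-p)N}$ [17], which shrinks if $\tilde m^2>18H^2$. Allowing for the curvature mass $2H^2$, a sufficient condition is

$$-m_\chi^2\ge21H^2=\frac{7(U+E)}{m_{\rm pl}^2}.\tag{18}$$

We call such states short-lived. Their decay products are deep vacua, which cannot inflate once $U\lesssim6M^4$, long before the second plateau.

A state with $E>0$ satisfies two bounds: $-m_\chi^2\ge\Delta$ and, from Eq. (11), $-m_\chi^2\ge(E-d)/b$. The Higgs curvature mass changes these only by $\mathcal O(\kappa\xi H^2)$. Set $\tau=7b/m_{\rm pl}^2$, and impose *(iii)* and *(iv)*:

$$\tau\le\frac18,\qquad\qquad d\le U_2\le\frac{\Delta\,m_{\rm pl}^2}{16}.\tag{19}$$

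The benchmark has $\tau\simeq3\times10^{-3}$, and $U_2=10^{25}\ {\rm GeV}^4$ lies in the window.

Before the second plateau, $U\ge d$. The second bound then gives Eq. (18) whenever $(1-\tau)E\ge d+\tau U$, and in particular whenever $E\ge2U$.

On and after the second plateau, we average the two bounds with weights $1-\tau$ and $\tau$:

$$-m_\chi^2\ge(1-\tau)\Delta+\frac{7(E-d)}{m_{\rm pl}^2}\ge\frac{7(U+E)}{m_{\rm pl}^2}.\tag{20}$$

The last step uses $U+d\le\Delta m_{\rm pl}^2/8$. In terms of $w\equiv1+E/U$, every state that is not short-lived therefore has

$$w\le3\ \ \text{before the second plateau},\qquad w\le1\ \ \text{on it}.\tag{21}$$

This is why the bound $M\lesssim\sqrt{v\,m_{\rm pl}}$ does not apply. An excess energy $E$ sources $H^2\sim E/m_{\rm pl}^2$, but it comes with a tachyonic mass of order $E/b$. The instability wins at every scale as long as $b\ll m_{\rm pl}^2$.

The barriers between minima do not alter this conclusion. A barrier of height $\Delta V$ and width $\ell\lesssim F$ has $\tilde m^2\sim\Delta V/\ell^2$. Either it has $p>3$, or it raises the local energy density by a negligible fraction, $\lesssim6F^2/m_{\rm pl}^2\sim10^{-4}$.

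**Counting the volume.** We must also include the inflaton's fluctuations. Define

$$\mathcal N(\sigma)=\int_{\sigma_{\rm end}}^\sigma\frac{U\,d\sigma}{m_{\rm pl}^2U'},\qquad\mathcal P=\frac{U^3}{12\pi^2m_{\rm pl}^6U'^2}.$$

These are the remaining e-folds and the curvature power spectrum at $E=0$. In a patch with offset $E$, the variable $\mathcal N$ has variance $w\mathcal P$ per e-fold and drift $-1/w+\nu w\mathcal P/2$. Here $\nu=\mathcal N''/\mathcal N'^2$ is a slow-roll parameter, with $|\nu|<1$.

For a slowly varying function $k(\mathcal N)$, let $\Phi=\exp\big(3\int_0^{\mathcal N}k\,d\mathcal N\big)$. By Itô's formula, the mean fractional growth of $e^{3N}\Phi$ per e-fold is

$$3-\frac{3k}{w}+\frac32w\mathcal P\Big(3k^2+k\nu+\frac{dk}{d\mathcal N}\Big).\tag{22}$$

Since $\Phi=1$ at reheating, the mean reheating volume is bounded by the initial value of $\Phi$ whenever Eq. (22) is negative. We stop following a patch once it becomes short-lived, since its mean surviving volume no longer grows.

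We require *(v)* that $\mathcal P\le10^{-3}$ throughout. Taking $\epsilon=10^{-11}$ on the first plateau gives $\mathcal P\simeq2\times10^{-4}$, with $H$ nearly constant for $N_1$ e-folds. On the second plateau we take the observed $\mathcal P\simeq2\times10^{-9}$.

By Eq. (21), the choice $k=4$ makes Eq. (22) strictly negative everywhere. The mean inflating volume therefore decays at late times, and the reheating volume is finite with probability one. **Inflation is not eternal** [8].

Now consider the unwanted patches, those with $E\le-\eta U_2$ on the second plateau, where $\eta\gg\mathcal P$. For them $w\le1-\eta$, so we may lower $k$ to $1-\eta/2$ on that plateau. Equation (22) is then at most $-3\eta/2+\mathcal O(\mathcal P)<0$. In units of $H_1^{-3}$, and dropping terms in the exponent much smaller than $N_1$,

$$\langle\mathcal V_{\rm wrong}\rangle\le\exp\big[12N_1+3(1-\eta/2)N_2\big].\tag{23}$$

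The domain of the top inflates along the entire second plateau. The comoving average of its e-folds has mean $N_2$ and variance at most $\mathcal PN_2$. Jensen's inequality then gives $\ln\mathcal V_{\rm top}\ge3N_2-\mathcal O(\sqrt{N_2})$. Applying Markov's inequality to Eq. (23), we find that with overwhelming probability

$$\frac{\mathcal V_{\rm wrong}}{\mathcal V_{\rm top}}\lesssim\exp\Big(12N_1-\frac32\eta N_2\Big)+\frac{N_2\Gamma}{H_2^4}.\tag{24}$$

The last term accounts for decays on the second plateau, whose Hubble rate is $H_2$. The ratio is small provided that *(vi)*

$$N_2>\frac{8N_1}{\eta}\simeq2\times10^{11}\Big(\frac{10^{-2}}{\eta}\Big).\tag{25}$$

For $\eta=10^{-2}$ and $N_2=10^{12}$, the exponent in Eq. (24) is about $-10^{10}$. Essentially all of the reheating volume lies within $10^{-2}U_2$ of the top. Generically this is the top alone, and in any case its Higgs mass obeys Eq. (14).

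## Post-inflationary dynamics

The axions have masses near $10^{11}$ GeV and sit at their minima, so the Higgs mass does not drift. Lower vacua crunch, and Eq. (20) continues to remove the higher states.

Thermal effects need a check, because the top lies close to the edge of stability. At temperature $T$,

$$m_\chi^2(T)=m_\chi^2+\kappa\big(v^2/2-\langle x\rangle_T\big).$$

Here $\langle x\rangle_T$ is the derivative of the free energy with respect to $\mu^2$. At low $T$, raising $\mu^2$ lowers the particle masses and hence the thermal free energy. Thus $\langle x\rangle_T<v^2/2$, and the plasma stabilizes $\chi$.

At leading order in the high-temperature expansion,

$$\langle x\rangle_T=\frac{v^2}{2}\max\Big(0,\,1-\frac{T^2}{T_c^2}\Big)+\frac{T^2}{6},$$

with $T_c\simeq150$ GeV. This stays below $v^2/2$ provided that *(vii)*

$$T_{\rm max}<\sqrt3\,v\simeq430\ {\rm GeV}.\tag{26}$$

Perturbative decay of the inflaton directly from $U_2$ meets this bound for reheating temperatures up to about $0.1$ GeV. A further descent before reheating allows temperatures up to Eq. (26).

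The singlet is stable and never thermalizes. It is produced by $h\to\chi\chi$, with width $\kappa^2v^2/32\pi m_h$. The standard freeze-in formula [18] gives a yield $Y\lesssim3\times10^{12}\kappa^2$. With Eq. (14), $m_\chi Y\lesssim2\times10^{-10}$ GeV, compared with $4.4\times10^{-10}$ GeV for the observed dark matter. The singlet does not overclose the universe.

## Model Discussion

We collect the requirements. The first plateau must *(i)* hold $h$ and $\chi$ at the origin [Eq. (15)] and *(ii)* last long enough to create one patch of the top [Eq. (17)]. Higher states are removed if *(iii)* $b\ll m_{\rm pl}^2$ and *(iv)* the second plateau resolves the lattice [Eq. (19)]. The inflaton must *(v)* roll classically, and *(vi)* the second plateau must outlast the first [Eq. (25)]. Finally, *(vii)* reheating must not destabilize $\chi$ [Eq. (26)]. The benchmark meets all of these, and compares with earlier models as follows.

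| | Ref. [1] | Ref. [5] | This work |
|---|---|---|---|
| Cutoff | $10^7$ GeV | $10^{10}$ GeV | $10^{13}$ GeV |
| Eternal inflation | needed [4] | assumed | absent |
| Total e-folds | $\gtrsim10^{44}$ | unbounded | $10^{12}$ |
| Scanning range | $\gtrsim10^{40}$ GeV | unspecified | $2\times10^{17}$ GeV |
| Trigger | QCD axion | second doublet | singlet portal |

Several ingredients have precedents:

- The cutoff-induced slope of the vacuum energy, and volume competition among trapped vacua, appear in Ref. [2].
- Localization at a phase boundary is the subject of Ref. [3]. Ref. [6] selects the intersection of a Higgs-dependent boundary with the anthropic bound on the cosmological constant.
- A second scanner that neutralizes a quadratic divergence was used for the relaxion in Ref. [19].
- A singlet portal enters the energy maximization of Ref. [7], where the weak scale is set by a tiny coupling times a large singlet VEV.
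- Crunching of unwanted patches is used in Refs. [20, 21], which take a populated landscape as given.
- Refs. [3, 21] tie the weak scale to a zero of $\lambda$, which must be brought down by new fermions coupled to the Higgs.

What is new here is the selection of a corner where two scalars are light, together with Eqs. (9)–(11). The relevant zero is that of $\lambda-r$, which lies at the weak scale with the Standard Model running unchanged. QCD plays no role, so the strong CP problem can be solved in any of the usual ways.

The model has limitations. The cosmological constant is tuned and is assumed not to be scanned separately. "Non-eternal" refers to all epochs before the present acceleration. The inflaton is specified only by its slow-roll history. Its excursion is super-Planckian, and we have addressed neither its naturalness nor the spectral tilt. The axion symmetries are radiatively stable, but must also be respected by quantum gravity. Baryogenesis must take place below the temperature in Eq. (26).

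## Summary

We have shown that inflationary volume can select the weak scale in a finite universe, with a cutoff of $10^{13}$ GeV. Scanning a singlet mass along with the Higgs mass places the highest metastable vacuum near a corner where both are small, and the top-quark loop moves it to a nonzero Higgs VEV. A single inequality, Eq. (11), both identifies this vacuum and ensures that higher states decay before they can inflate eternally. One plateau of inflation populates the vacuum, and a second makes it dominate the reheating volume. The only new light particle is a stable singlet with a mass far below its portal contribution $\sqrt{\kappa/2}\,v$.
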